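# Exotic Mazur manifolds from two copies of one knot exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hayden, Mark and Piccirillo that there are infinitely many pairs of homeomorphic, non-diffeomorphic Mazur manifolds. The proof uses no computer calculation, no hyperbolic geometry, and no Heegaard Floer or Khovanov homology. The common boundary of each pair is a union of two copies of the same knot exterior. The torus between them is the middle edge of the JSJ tree, so every diffeomorphism preserves it up to isotopy. This torus carries two distinguished curves. Both are slice in one Mazur manifold, and one of them is not slice in the other.

## 1. Introduction

A *Mazur manifold* is a contractible smooth 4-manifold obtained from $B^4$ by attaching one 1-handle and one 2-handle [Ma]. We prove the following explicit form of the main theorem of Hayden, Mark and Piccirillo [HMP, Theorem 1.1].

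**Theorem.** *For every integer $n\le -1$ there are Mazur manifolds $W_n$ and $W_n'$, with the same boundary $Y_n$, that are homeomorphic but not diffeomorphic. The 3-manifolds $Y_n$ are pairwise non-diffeomorphic. In particular, there are infinitely many pairs of exotic Mazur manifolds.*

Diffeomorphisms are allowed to reverse orientation unless we say otherwise.

### Previous proofs

Akbulut [A] found a Mazur manifold that is exotic relative to its boundary. Akbulut and Matveyev [AM] reproved this using Stein structures. To get an absolute statement one must also control every diffeomorphism of the boundary. Akbulut and Ruberman [AR] first did this for compact contractible manifolds. For Mazur manifolds I know of four constructions.

- Akbulut and Yildiz [AY] obtain a pair from Akbulut's cork, invertible concordances and the method of [AR]. They use SnapPy to certify that a knot is hyperbolic with trivial symmetry group.
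- Hayden, Mark and Piccirillo [HMP] obtain infinitely many pairs. They pass to knot traces and distinguish these by a trace invariance theorem for the Heegaard Floer invariant $\nu$. They control the boundary by its JSJ decomposition, using SnapPy and hyperbolic Dehn filling.
- Hayden and Piccirillo [HP] obtain further pairs. As I recall their argument, it links two Mazur diagrams, uses a Stein adjunction inequality, and identifies the JSJ pieces of the boundary with SnapPy. In outline it is the closest to ours.
- Nahm [N] gives an analysis-free proof using cobordism maps in Khovanov homology. He controls the boundary using SnapPy and effective hyperbolic Dehn filling.

### What is new

The new step is the control of the boundary (Lemmas 5 and 6). We glue a knot exterior $E$ to a second copy of itself by a map that preserves no slope. The gluing torus is then the only JSJ torus with equally many JSJ tori on its two sides. This holds whatever the JSJ decomposition of $E$ is, so we never have to find that decomposition, a hyperbolic structure, or a symmetry group. The members of the family are distinguished by the trace of the $2\times2$ gluing matrix.

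The four-dimensional ingredients are adapted from earlier work. The manifold $W_n$ is an instance of the satellite construction of [HMP]. The handle slide in Lemma 2 is the kind used in the closing remark of [AY]. The sliceness obstruction is that of [AM]. Altogether they require one three-crossing front and one handle slide.

Unlike [N], our proof is not analysis-free, because (B) below rests on gauge theory. We neither use nor reprove the results of [HMP] about $\nu$.

## 2. Results we quote

A knot in $\partial W$ is *slice in $W$* if it bounds a smooth properly embedded disc in $W$. Besides elementary handle theory, 3-manifold topology and Legendrian knot theory, we use five general results.

**(F)** Compact contractible smooth 4-manifolds with diffeomorphic boundaries are homeomorphic (Freedman [F]; see also [Bo]).

**(S)** The manifold $S^1\times B^3$ is a Stein domain. Attaching a 2-handle to a Stein domain along a Legendrian knot, with framing one less than the contact framing, gives a Stein domain. The contact structure on the boundary is unchanged outside a small neighbourhood of the knot (Eliashberg [E]; see [G]).

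**(B)** If a Legendrian knot in the boundary of a contractible Stein domain $W$ is slice in $W$, then $\mathrm{tb}\le -1$. This is a special case of the slice–Bennequin inequality [AM, LM].

**(JSJ)** Let $M$ be a compact orientable irreducible 3-manifold whose boundary is empty or an incompressible torus, and which is not a torus bundle. Up to isotopy there is a unique finite family of disjoint incompressible tori in $M$, possibly empty, such that:

- each complementary piece is atoroidal or Seifert fibred, and none is $T^2\times I$;
- for no torus of the family do the pieces on its two sides have Seifert fibrations that induce the same slope on it.

These are the *JSJ tori* of $M$ ([JS, Jo]; for this form see [AFW, §1.6]). Moreover, a compact orientable Seifert manifold with nonempty boundary has a unique fibration up to isotopy, unless it is $S^1\times D^2$, $T^2\times I$ or the twisted $I$-bundle over the Klein bottle [Ja, Chapter VI].

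**(M)** Let $M$ be a compact orientable 3-manifold whose boundary is a torus. If a homeomorphism of $M$ restricts on $\partial M$, up to isotopy, to a nonzero power of the Dehn twist about an essential curve, then that curve bounds a disc in $M$ (McCullough [Mc, Theorem 1]).

We use (M) only to distinguish different values of $n$.

## 3. The link

Give the solid torus
$$V=\{(x,y,z)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R^2 : y^2+z^2\le1\}$$
the contact structure $\ker(dz-y\,dx)$. Let $C\subset\operatorname{int}V$ be the Legendrian knot with the following front in the $(x,z)$-annulus. It is the familiar Mazur pattern.

```
 a ---------.   .--------------- a
             \ /
              \    p
             / \
            <   >
             \ /
              \    q
             / \
 b ---------'   '---.   .------- b
                     \ /
                      \    r
                     / \
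 c -----------------'   '------- c
```

The left and right edges are identified. The symbols `<` and `>` are the two cusps. At each of the crossings $p,q,r$, the strand of negative slope is in front.

Starting along $c$ and moving right, the knot climbs through $r$, runs along $b$, and climbs through $q$, the right cusp and $p$. It then runs leftwards along $a$ and descends through $p$, the left cusp, $q$ and $r$.

Embed $V$ in $\mathbb R^3\subset S^3$ as a solid torus of revolution, by the orientation-preserving map
$$(x,y,z)\mapsto\big((2-y)\cos x,\ (2-y)\sin x,\ z\big).$$
Let $N$ be the complementary solid torus and let $K$ be its core. On $\partial V=\partial N$ put
$$\mu=\{y=0,\ z=1\},\qquad \lambda=\{x=0\}.$$
These are the meridian and longitude of $K$. Orient them so that $\lambda+n\mu$ is the $n$-framing of $K$.

**Lemma 1.**

1. *The knot $C$ has winding number one in $V$, and its contact framing is $+2$ relative to its Seifert framing in $S^3$.*
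2. *The knot $C$ is unknotted in $S^3$, and an orientation-preserving diffeomorphism of $S^3$ exchanges $C$ and $K$.*
3. *One crossing change of $K$ with itself turns $K\cup C$ into a Hopf link.*

*Proof.* (1) The strands $b,c$ run to the right and $a$ runs to the left, so the winding number is one. At each crossing the two strands have the same horizontal direction, so all three crossings are positive. The contact framing is the writhe minus the number of right cusps, which is $3-1=2$.

(2) After the horizontal stretches are tilted slightly, the height $z$ has one maximum and one minimum on $C$. So $C$ is unknotted. The knot $K$ is isotopic in $N$ to the round circle $\lambda$, which also has one maximum and one minimum. Thus $K\cup C$ is a two-bridge link.

The components of a two-bridge link can be exchanged. Indeed, the three half-turn symmetries of the four-punctured bridge sphere extend over both rational tangles, and two of them exchange the components. (For Mazur's link the symmetry is noted in [AK].)

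(3) Change the crossing $p$. A Reidemeister II move now removes $p$ and $q$, and a Reidemeister I move then removes $r$. What remains is the core of $V$. So one crossing change of $C$ with itself gives a Hopf link. By (2), the same holds for $K$. ∎

Regard $C$ as a dotted circle, describing $Z=S^1\times B^3$. Then
$$\partial Z=S^1\times S^2=N\cup E,$$
where $E$ is obtained from $V$ by $0$-surgery on $C$. Thus $E$ is both the exterior of $K$ in $\partial Z$ and a surgery on the solid torus $V$. We use both descriptions.

By Lemma 1(1), $K$ generates $\pi_1(Z)=H_1(\partial Z)=\mathbb Z$. So a sphere $\mathrm{pt}\times S^2$ meets $K$ algebraically once, which shows that $\mu$ is null-homologous in $E$. Since $\lambda$ has infinite order in $H_1(\partial Z)$, we get
$$\ker\big(H_1(\partial E)\to H_1(E)\big)=\mathbb Z\mu. \tag{1}$$

## 4. Two Mazur manifolds with the same boundary

From now on $n\le-1$. For $i=1,2$, let $Z_i,K_i,N_i,E_i,\mu_i,\lambda_i$ be copies of the objects above. Define $Y_n=E_1\cup_T E_2$ by identifying the two boundary tori with a single torus $T$, so that
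$$\mu_2=\lambda_1+n\mu_1,\qquad \lambda_2=\mu_1. \tag{2}$$
The matrix that converts $(\mu_2,\lambda_2)$-coordinates on $H_1(T)$ into $(\mu_1,\lambda_1)$-coordinates is
$$A_n=\begin{pmatrix}n&1\\1&0\end{pmatrix}.$$

**The manifold $W_n$.** Let $\varphi_n:V\to N_1$ be an orientation-preserving diffeomorphism with
$$\varphi_n(\mu)=\lambda_1+n\mu_1,\qquad \varphi_n(\lambda)=\mu_1.$$
To obtain one, exchange the two solid tori of $S^3$ and then apply $n$ meridional twists. Let $W_n$ be $Z_1$ with a 2-handle attached along the image under $\varphi_n$ of the $0$-framed knot $C$.

The attaching circle is homotopic to $K_1$, so it generates $\pi_1(Z_1)$. Hence $W_n$ is a Mazur manifold. On the boundary, the surgery replaces $N_1\cong V$ by a second copy of $E$, glued according to (2). So $\partial W_n=Y_n$.

**The manifold $W_n'$.** Let $U_1,U_2$ be disjoint tubular neighbourhoods of the components of a Hopf link $H_1\cup H_2\subset\partial B^4$. The region between them is $T^2\times I$. Orient the meridians and longitudes so that, across this region, the meridian of each $U_i$ is the longitude of the other. Form
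$$W_n'=Z_1\cup_{N_1=U_1}B^4\cup_{U_2=N_2}Z_2 .$$
Here $(\mu_1,\lambda_1+n\mu_1)$ is identified with the meridian and longitude of $U_1$, and $(\mu_2,\lambda_2)$ with those of $U_2$. The boundary is $E_1\cup(T^2\times I)\cup E_2$, glued according to (2). So $\partial W_n'=Y_n$.

**Lemma 2.** *The manifold $W_n'$ is a Mazur manifold, and both $\mu_1$ and $\mu_2$ are slice in it.*

*Proof.* The solid torus $N_i$ is properly embedded in $W_n'$, and its meridian disc is a slice disc for $\mu_i$. Each inclusion $N_i\subset Z_i$ is a homotopy equivalence, so $W_n'$ deformation retracts to $B^4$. It remains to find the handle decomposition.

Gluing two 4-manifolds along solid tori in their boundaries amounts to taking their boundary sum and attaching a 2-handle along the connected sum of the two cores. So $W_n'$ is $Z_1\natural B^4\natural Z_2$ with 2-handles attached along $K_1\#H_1$ and $H_2\#K_2$. Absorb $B^4$ into $Z_2$. The attaching circles in $\partial Z_1\#\partial Z_2$ become
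$$K_1\#m\quad\text{and}\quad K_2,$$
where $m\subset\partial Z_2$ is a small meridian of $K_2$.

By Lemma 1(3), one crossing change turns $K_2$ into $S^1\times\mathrm{pt}$ in $\partial Z_2$. Move $m$ along $K_2$, carrying the summand $\partial Z_1$ with it, until it encircles one strand of that crossing. Banding the other strand to $m$ performs the crossing change.

Use this band to slide $K_2$ over $K_1\#m$. The new attaching circle, considered by itself, is isotopic to $K_1\#(S^1\times\mathrm{pt})$. This circle meets the belt sphere of the 1-handle of $Z_2$ transversely in one point, so the two handles cancel. One 0-handle, one 1-handle and one 2-handle remain. ∎

**Lemma 3.** *The curve $\mu_2$ is not slice in $W_n$.*

*Proof.* By Lemma 1(2), the front in §3, read as running over a 1-handle in Gompf's standard form [G], is a Legendrian representative of $K_1\subset\partial Z_1$. Its contact framing is $2$. Stabilize it until the contact framing is $n$. (For all sufficiently negative $n$, any Legendrian representative would do.)

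The core of $V$ is Legendrian, with contact framing $\mu$. The maps $(x,y,z)\mapsto(x,ty,tz)$, for $0<t\le1$, preserve the contact structure and shrink $V$ towards its core. By the Legendrian neighbourhood theorem we may therefore assume, after an isotopy, that $\varphi_n:V\to N_1$ is a contactomorphism.

Stabilize $C$ once inside $V$, so that its contact framing is $+1$. The 2-handle of $W_n$ is attached with framing $0$. By (S), $W_n$ is Stein, and the contact structure near $T=\partial N_1$ is unchanged.

Along $\mu=\{y=0,\ z=1\}$ the contact planes are $\ker dz$, and these are the tangent planes of $\partial V$. So $\mu_2=\varphi_n(\mu)$ is Legendrian in $Y_n$, and its contact framing is the framing given by $T$. By (1), $\mu_2$ bounds a surface in $E_2$, so this framing is also its Seifert framing. Hence $\mathrm{tb}(\mu_2)=0$, and (B) shows that $\mu_2$ is not slice. ∎

## 5. Diffeomorphisms of the boundary

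**Lemma 4.** *The manifold $E$ is irreducible, and $\partial E$ is incompressible.*

*Proof.* A sphere in $E$ misses $K$, which generates $H_1(S^1\times S^2)$. So the sphere separates $S^1\times S^2$, and therefore bounds a ball there. That ball cannot contain $K$, so it lies in $E$.

By (1), a compressing disc for $\partial E$ would have boundary isotopic to $\mu$. Then $\mu_2$ would bound a disc in $Y_n$, contradicting Lemma 3. ∎

It follows that $Y_n$ is irreducible, that $T$ is incompressible in $Y_n$, and that incompressible tori in $E_i$ remain incompressible in $Y_n$. Also, $Y_n$ is a homology sphere, because it bounds a contractible manifold. So every closed connected surface in $Y_n$ is orientable and separating.

**Lemma 5.** *Let $n,m\le-1$. Every diffeomorphism $Y_n\to Y_m$ is isotopic to one that carries $T$ to $T$ and permutes the unoriented curves $\mu_1,\mu_2$ up to isotopy.*

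*Proof.* Let $\mathcal T$ be the family of JSJ tori of $E$, and let $k\ge0$ be the number of its members. We claim that the JSJ family of $Y_n$ is $\mathcal T_1\cup\{T\}\cup\mathcal T_2$, where $\mathcal T_i$ is the copy of $\mathcal T$ in $E_i$. By (JSJ), we need only check that no Seifert fibrations match across $T$.

Suppose that the piece of $E$ containing $\partial E$ is Seifert fibred. It has incompressible boundary, is not $T^2\times I$, and contains no Klein bottle. So its fibration is unique up to isotopy. Let $v\in\mathbb Z^2$ be the class of a fibre on $\partial E$, in the basis $(\mu,\lambda)$. The fibrations of the two copies match only if $A_nv=\pm v$. But the characteristic polynomial of $A_n$ is $t^2-nt-1$, which does not vanish at $\pm1$ because $n\ne0$. This proves the claim.

The torus $T$ has exactly $k$ JSJ tori on each side. Any other JSJ torus has at least $k+1$ on one side, namely $T$ and a whole copy of $\mathcal T$. By the uniqueness in (JSJ), a diffeomorphism $Y_n\to Y_m$ can be isotoped to carry one JSJ family to the other. By this count, it then carries $T$ to $T$.

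It therefore carries $E_1,E_2$ to $E_1,E_2$ in some order. By (1), $\mu_i$ is the only slope on $T$ that is null-homologous in $E_i$. So the slopes $\mu_1,\mu_2$ are permuted. ∎

**Lemma 6.** *If $n,m\le-1$ and $Y_n$ is diffeomorphic to $Y_m$, then $n=m$.*

*Proof.* We first show that every orientation-preserving diffeomorphism of $E$ acts on $H_1(\partial E)$ by $\pm I$. By (1), it acts by $\pm\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ for some $j$. On $\partial E$, its square is then isotopic to the $\pm2j$-th power of the Dehn twist about $\mu$. By (M) and Lemma 4, $j=0$.

Now let $f:Y_n\to Y_m$ be a diffeomorphism. By Lemma 5 we may assume $f(T)=T$. The restrictions of $f$ to $E_1$ and $E_2$ can be regarded as self-diffeomorphisms of $E$. Let $G_1,G_2$ be their matrices on $H_1(\partial E)$. The two restrictions both preserve or both reverse orientation, so $G_2=\pm G_1$ by the first paragraph.

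The restrictions agree on $T$. This means that $G_1A_n=A_mG_2$ if $f$ preserves the two sides, and $G_1A_n=A_m^{-1}G_2$ if it exchanges them. So $A_n$ is conjugate to $\pm A_m^{\pm1}$. Since $\operatorname{tr}A_m^{\pm1}=\pm m$, taking traces gives $|n|=|m|$. ∎

## 6. Proof of the Theorem

By §4, $W_n$ and $W_n'$ are Mazur manifolds with boundary $Y_n$. By (F), they are homeomorphic.

Suppose that $\Phi:W_n\to W_n'$ is a diffeomorphism. By Lemma 5, the knot $\Phi(\mu_2)$ is isotopic in $Y_n$ to $\mu_1$ or $\mu_2$. By Lemma 2, it is slice in $W_n'$. Applying $\Phi^{-1}$ to a slice disc shows that $\mu_2$ is slice in $W_n$, contradicting Lemma 3.

Finally, the boundaries $Y_n$ for $n\le-1$ are pairwise non-diffeomorphic by Lemma 6. ∎
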